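\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\Po}{\mathcal{P}}
\newcommand{\Go}{\mathcal{G}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ve}{\textup{\textsf{v}}}
\newcommand{\e}{\textup{\textsf{e}}}
\newcommand{\WR}{\operatorname{WReach}}

\begin{document}

\title{Testability of monotone properties in hyperfinite classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esperet and Norin proved that on a proper minor-closed class, every monotone property can be tested with one-sided error by a constant number of random neighbor queries. We show that the excluded minor can be moved from the input to the property, and we determine exactly which inputs are then allowed. For a subgraph-closed class $\Go$, every monotone property that excludes a topological minor is testable on $\Go$ if and only if $\Go$ is hyperfinite and has bounded expansion. This holds if and only if planarity alone is testable on $\Go$. In fact the property only has to fail in every subdivision of the infinite clique.

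It follows that all proper minor-closed properties are testable on every subgraph-closed class with strongly sublinear separators. It also follows that on a subgraph-closed class excluding a topological minor, all monotone properties are testable precisely when the class is hyperfinite. No bound on the degrees is assumed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Property testing}

An $n$-vertex graph is \emph{$\eps$-far} from a property $\Po$ if more than $\eps n$ edges have to be added or deleted to turn it into a member of $\Po$.\footnote{In \cite{EN22} distances are measured relative to the number of edges. For graphs of bounded average degree without isolated vertices, this changes $\eps$ by a bounded factor.} We consider inputs of unbounded degree, accessed through the \emph{random neighbor oracle}: a query at a vertex returns one of its neighbors, chosen uniformly at random. We say that $\Po$ is \emph{testable on} a class $\Go$ if for each $\eps>0$ some randomized algorithm, making a bounded number of queries on inputs from $\Go$, always accepts the members of $\Po$ and rejects with probability at least $\frac23$ the graphs that are $\eps$-far from $\Po$. Thus all testers in this paper have one-sided error.

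A property or class is \emph{monotone} if it is closed under taking subgraphs. Czumaj and Sohler \cite{CS19} showed that on proper minor-closed classes, the properties defined by finitely many forbidden subgraphs are testable. Esperet and Norin removed the finiteness assumption.

\begin{thm}[\cite{EN22}]\label{thm:EN}
Every monotone property is testable on every proper minor-closed class.
\end{thm}

Later work has concentrated on the case of finitely many forbidden subgraphs. The following was proved by Humeau, Kant\'e, Mock, Picavet and Vigny, and by Awofeso, Greaves, Lachish, Levi and Reidl (bounded expansion is defined in Section~\ref{sec:prel}).

\begin{thm}[\cite{HKMPV25,AGLLR25}]\label{thm:finite}
For every finite family $\Ho$, the property of having no subgraph in $\Ho$ is testable on every class of bounded expansion.
\end{thm}

Finite families have also been studied on degenerate graphs \cite{LLNR26} and on nowhere dense classes \cite{MR26}. Theorem~\ref{thm:finite} fails for infinite families, since acyclicity is not testable on cubic graphs. The best positive result we know of for infinite families comes from inserting Theorem~\ref{thm:finite} into the proof of Theorem~\ref{thm:EN}. This covers the classes of bounded expansion that are \emph{fragile}, by which we mean that for each $\eps>0$, their members can be given bounded tree-width by deleting an $\eps$-fraction of the edges. For bounded degree graphs, Czumaj, Shapira and Sohler \cite{CSS09} had earlier shown that hereditary properties are testable on non-expanding classes.

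\subsection{Hyperfinite classes}

A graph $G$ is \emph{$(\delta,k)$-hyperfinite} if one can delete at most $\delta|V(G)|$ vertices so that all remaining components have at most $k$ vertices. A class is \emph{hyperfinite} if for every $\delta>0$ there is $k$ such that all its members are $(\delta,k)$-hyperfinite. (Such classes are called weakly hyperfinite in \cite{NO12}.) This is the condition provided by separator theorems. It puts no restriction on the number of edges at the deleted vertices, which may well be all the edges of the graph, so it does not directly say anything about the distance to a property.

A monotone class \emph{contains the infinite clique} if the countably infinite complete graph has a subdivision all of whose finite subgraphs lie in the class. Otherwise it \emph{excludes the infinite clique}. Every class that excludes a minor or a topological minor excludes the infinite clique. So does the class of $k$-planar graphs (Lemma~\ref{lem:kplanar}), although for $k\ge1$ it contains a subdivision of every finite graph. Our main result is the following characterization.

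\begin{thm}\label{thm:main}
For a monotone class $\Go$, the following are equivalent.
\begin{enumerate}
\item Every monotone property $\Po$ such that $\Po\cap\Go$ excludes the infinite clique is testable on $\Go$.
\item Planarity is testable on $\Go$.
\item $\Go$ is hyperfinite and has bounded expansion.
\end{enumerate}
In \textup{(2)}, planarity can be replaced by acyclicity, or by any other proper minor-closed property that contains all forests.
\end{thm}

A monotone class has \emph{strongly sublinear separators} if, for some $\beta<1$, its $n$-vertex members have balanced separators of size $O(n^\beta)$. Such a class is hyperfinite by the recursion of Lipton and Tarjan \cite{LT80}, and has bounded expansion by \cite{DN16}. Proper minor-closed classes have strongly sublinear separators \cite{AST90}, so Theorem~\ref{thm:main} contains Theorem~\ref{thm:EN}. More generally, we obtain the following.

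\begin{cor}\label{cor:sep}
Let $\Go$ be a monotone class with strongly sublinear separators. Every monotone property that excludes a topological minor is testable on $\Go$, and so is $k$-planarity for every $k$.
\end{cor}

Dvo\v r\'ak \cite{Dvo16} conjectured that classes with strongly sublinear separators satisfy a fractional form of fragility. Corollary~\ref{cor:sep} does not depend on this conjecture.

A class that excludes a topological minor has bounded expansion \cite{NO12}. Among these classes we therefore find the exact range of validity of Theorem~\ref{thm:EN}.

\begin{cor}\label{cor:top}
Let $\Go$ be a monotone class that excludes a topological minor. All monotone properties are testable on $\Go$ if and only if $\Go$ is hyperfinite.
\end{cor}

In the bounded degree model, $H$-minor-freeness is testable with one-sided error exactly when $H$ is a forest \cite{CGRSSS14}. Our method extends this to a classification of all minor-closed properties on all monotone classes of bounded expansion.

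\begin{thm}\label{thm:forest}
Let $\Go$ be a monotone class of bounded expansion. A proper minor-closed property $\Po$ is testable on $\Go$ if and only if $\Go$ is hyperfinite or some forest is not in $\Po$.
\end{thm}

The proof of Theorem~\ref{thm:EN} applies a decomposition theorem for minor-free graphs to the input. This is not available to us, because we only learn that the \emph{small} subgraphs of the input satisfy $\Po$. Our main task is to derive a global decomposition from this local information (Theorem~\ref{thm:local}). We sort the vertices by the order of magnitude of their degrees. Hyperfiniteness breaks up each of the resulting levels, and the absence of the infinite clique limits the interaction between levels. The idea of separating weights into distant scales comes from work on weighted hyperfiniteness of bounded degree graphs by Romero, Wrochna and \v Zivn\'y \cite{RWZ23}; see also Elek \cite{Ele21}.

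\subsubsection*{Organization of the paper} Section~\ref{sec:prel} collects definitions and known tools. Theorem~\ref{thm:local} is proved in Section~\ref{sec:local}, and the testers are derived from it in Section~\ref{sec:test}. Section~\ref{sec:lower} contains the lower bounds and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:forest}. Section~\ref{sec:cl} describes what remains open.

\section{Preliminaries}\label{sec:prel}

We write $\ve(G)$ and $\e(G)$ for the numbers of vertices and edges of $G$. Given vertex weights $w$, we write $w(X)$ for the total weight of a set $X$, and $w(G)$ for $w(V(G))$.

\subsubsection*{Bounded expansion}
A \emph{$(\le r)$-subdivision} of a graph is obtained by subdividing each edge at most $r$ times. A class $\Go$ has \emph{bounded expansion} if for each $r\ge0$, the graphs having a $(\le r)$-subdivision that is a subgraph of a member of $\Go$ have bounded average degree. This is one of the equivalent definitions in \cite{NO12}. In particular, there is $C=C(\Go)\ge1$ such that $\e(G)\le C\ve(G)$ for every subgraph $G$ of a member of $\Go$.

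Given a linear order on $V(G)$, let $\WR_r(v)$ be the set of vertices $x$ such that $x$ is the smallest vertex of some $v$--$x$ path of length at most $r$. Paths of length $0$ are allowed.

\begin{thm}[\cite{Zhu09}]\label{thm:zhu}
If $\Go$ has bounded expansion, then for each $r$ there is $b_r$ such that every $G\in\Go$ has a vertex order with $|\WR_r(v)|\le b_r$ for all $v$.
\end{thm}

\subsubsection*{Tree-depth}
We use tree-depth only through its monotonicity under subgraphs and the next two results, which also underlie Theorem~\ref{thm:EN}. The first follows from \cite[Theorem 31]{DS20} by averaging (see \cite[Corollary 9]{EN22}). The second is a case of \cite[Lemma 6.13]{NO12}.

\begin{lem}[\cite{DS20}]\label{lem:DS}
For all $K$ and $\delta>0$ there is $d$ such that every graph $G$ of tree-width at most $K$ can be given tree-depth at most $d$ by deleting at most $\delta\e(G)$ edges.
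\end{lem}

\begin{lem}[\cite{NO12}]\label{lem:NO}
For every $d$ and every monotone property $\Po$ there is $N$ such that every graph of tree-depth at most $d$ that is not in $\Po$ has a subgraph on at most $N$ vertices that is not in $\Po$.
\end{lem}

\subsubsection*{The infinite clique}
We will apply the exclusion of the infinite clique in the following finite form.

\begin{lem}\label{lem:konig}
Let $\Po$ be a monotone class excluding the infinite clique, and let $\rho_1,\rho_2,\ldots$ be positive integers. There is $t\ge2$ such that $\Po$ contains no subdivision of $K_t$, with branch vertices $x_1,\ldots,x_t$, in which the path from $x_i$ to $x_j$ has length at most $2\rho_j$ for all $i<j$.
\end{lem}

\begin{proof}
For each $t$ there are finitely many such subdivisions, and each one in $\Po$ restricts to one for $t-1$ that is also in $\Po$. If they existed for all $t$, K\H onig's lemma would give a subdivision of the infinite clique with all its finite subgraphs in $\Po$.
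\end{proof}

Recall that a graph is \emph{$k$-planar} if it can be drawn in the plane with at most $k$ crossings on each edge.

\begin{lem}\label{lem:kplanar}
The class of $k$-planar graphs excludes the infinite clique.
\end{lem}

\begin{proof}
Take a subdivision of the infinite clique with branch vertices $x_1,x_2,\ldots$. For $j\ge4$, let $T_j$ be the union of its three paths from $x_j$ to $x_1,x_2,x_3$. In a $k$-planar drawing, $T_j$ crosses at most $k\e(T_j)$ of the other $T_i$. Hence, for $N$ large enough, a greedy choice finds three of $T_4,\ldots,T_N$ that do not cross one another in any given $k$-planar drawing of their union. Turning the self-crossings of these three trees into vertices gives a planar graph with a $K_{3,3}$ minor. So $T_4\cup\dots\cup T_N$ is not $k$-planar.
\end{proof}

\section{From small subgraphs to bounded tree-width}\label{sec:local}

\subsection{Weights}

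The first lemma shows that, after a cheap deletion, each vertex reaches few heavier vertices and little weight accumulates around it.

\begin{lem}\label{lem:clean}
Let $\Go$ have bounded expansion and let $\delta>0$. There are integers $c_1,c_2,\ldots$ such that every $G\in\Go$ with positive vertex weights $w$ has a set $X\subseteq V(G)$ with $w(X)\le\delta w(G)$ that satisfies the following for all $r\ge1$.
\begin{enumerate}
\item[(a)] For $v\notin X$, let $U_r(v)$ be the set of vertices $u$ such that $G-X$ has a $v$--$u$ path of length at most $r$ on which $u$ has maximum weight. Then $|U_r(v)|\le c_r$.
\item[(b)] For every $a>0$, in the subgraph of $G-X$ induced by the vertices of weight at most $a$, every ball of radius $r$ has weight at most $c_ra$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $r$, fix an order given by Theorem~\ref{thm:zhu}, and let $L_r(x)$ be the total weight of the vertices $u$ with $x\in\WR_r(u)$. Then $\sum_xL_r(x)\le b_rw(G)$. Put $\kappa_r=2^rb_r/\delta$. The set $X_r=\{x:L_r(x)>\kappa_rw(x)\}$ has weight at most $2^{-r}\delta w(G)$. Take $X=\bigcup_{r\ge1}X_r$ and $c_r=\lceil b_r\kappa_r\rceil$.

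Fix $v$ and consider a $v$--$u$ path of length at most $r$ in $G-X$. Its smallest vertex $x$ lies in $\WR_r(v)\cap\WR_r(u)$. There are thus at most $b_r$ choices for $x$, and the vertices $u$ leading to a given $x$ have total weight at most $\kappa_rw(x)$. In (a) each such $u$ has weight at least $w(x)$, so there are at most $\kappa_r$ of them. In (b) we have $w(x)\le a$, so their total weight is at most $\kappa_ra$.
\end{proof}

\begin{lem}\label{lem:gaps}
Let $V$ be a finite set with positive weights, and let $g,m\ge1$ be integers. There is $Y\subseteq V$ with $w(Y)\le w(V)/m$ such that $V\setminus Y$ can be partitioned into non-empty sets $V_1,V_2,\ldots$ with the following properties: two weights in the same $V_j$ have ratio less than $2^{gm}$, and $w(u)>2^gw(v)$ whenever $u\in V_i$, $v\in V_j$ and $i<j$.
\end{lem}

\begin{proof}
For $b\in\mathbb Z$, let the $b$-th block be $\{v:2^{gb}\le w(v)<2^{g(b+1)}\}$. Let $Y$ be the union of the blocks in a residue class modulo $m$ of least total weight. The other blocks form runs of $m-1$ consecutive blocks. The non-empty runs, listed from heaviest to lightest, are the sets $V_j$.
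\end{proof}

\subsection{Strong reachability}

Given a linear order on the vertices of a graph $H$, let $S_r(v)$ be the set of vertices $x$ earlier than $v$ that are joined to $v$ by a path of length at most $r$ whose internal vertices are later than $v$. A bound on these sets at one large radius is enough to control the tree-width of most of $H$.

\begin{lem}\label{lem:scale}
Let $K\ge1$ be an integer, let $\delta>0$, and let $L\ge2^{\lceil K/\delta\rceil}$. Let $H$ be an ordered graph with positive vertex weights in which $|S_L(v)|\le K$ for all $v$. Then $H-T$ has tree-width at most $K$ for some set $T$ with $w(T)\le\delta w(H)$.
\end{lem}

\begin{proof}
For $0\le i<\lceil K/\delta\rceil$, let $T_i=\{v:S_{2^i}(v)\ne S_{2^{i+1}}(v)\}$. Each vertex lies in at most $K$ of these sets, so some $T=T_i$ has weight at most $\delta w(H)$. Put $s=2^i$, and define a supergraph $H^*$ of $H-T$ by joining each $v\notin T$ to all of $S_s(v)\setminus T$.

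Let $x,y\in S_s(v)\setminus T$, with $x$ earlier than $y$. Their paths to $v$ together contain a $y$--$x$ path of length at most $2s$ whose internal vertices are later than $y$. Thus $x\in S_{2s}(y)=S_s(y)$. It follows that the earlier neighbors of any vertex of $H^*$ form a clique of size at most $K$. So $H^*$ is chordal and has tree-width at most $K$.
\end{proof}

\subsection{A local-to-global theorem}

We now prove the structural result behind all our testers.

\begin{thm}\label{thm:local}
Let $\Go$ have bounded expansion, and let $\Po$ be a monotone class excluding the infinite clique. Let $G_1,G_2,\ldots\in\Go$ satisfy the following.
\begin{enumerate}
\item[(i)] Every subgraph of $G_n$ on at most $n$ vertices is in $\Po$.
\item[(ii)] For each $\delta>0$ there is $k$ such that, for all sufficiently large $n$, every subgraph of $G_n$ is $(\delta,k)$-hyperfinite.
\end{enumerate}
Then for each $\eps>0$ there is $K$ such that infinitely many $G_n$ can be given tree-width at most $K$ by deleting at most $\eps\e(G_n)$ edges.
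\end{thm}

\begin{proof}
We may assume that each $G_n$ has an edge and no isolated vertex. Let $\delta=\eps/16$. Give each vertex of $G_n$ a weight equal to its degree in $G_n$, and put $W=w(G_n)=2\e(G_n)$. A vertex set of weight $a$ can be isolated by deleting at most $a$ edges. We mostly omit the dependence on $n$ from the notation. Let $c_r$, $X$ and $U_r(v)$ be as in Lemma~\ref{lem:clean}; the numbers $c_r$ do not depend on $n$.

\medskip
\noindent\emph{Levels.} For $r\ge1$ and $i\ge0$, define
\[
\mu_n(r,i)=\frac1W\sum_{v\notin X}w(v)\,\bigl|\{u\in U_r(v):2^i\le w(u)/w(v)<2^{i+1}\}\bigr|.
\]
We have $\sum_i\mu_n(r,i)\le c_r$. Conditions (i) and (ii) survive passing to a subsequence and renumbering it. By a diagonal argument we may therefore assume that $\mu_n(r,i)$ has a limit $\mu(r,i)$ for all $r,i$, and that
\begin{equation}\label{eq:mu}
\sum_{i<n^2}|\mu_n(r,i)-\mu(r,i)|\le\frac1n\qquad\text{for all }r\le n.
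\end{equation}
Note that $\sum_i\mu(r,i)\le c_r$. The numbering of the graphs is fixed from now on.

Apply Lemma~\ref{lem:gaps} to $V(G_n)\setminus X$ with $g=m=n$. This gives a set $Y$ of weight at most $W/n$ and a partition of the vertices of $H=G_n-X-Y$ into \emph{levels} $V_1,V_2,\ldots$, from heaviest to lightest. We write $V_{\le j}$ and $V_{>j}$ for the corresponding unions of levels.

An edge of $H$ is \emph{steep} if its ends lie in different levels. It is a \emph{$j$-edge} if moreover its heavier end is in $V_j$. For a $j$-edge $e$ with lighter end $v$, let $A_r(e)$ be the set of vertices $x\in V_{\le j}$ such that $H$ has a $v$--$x$ path of length at most $r$ with all vertices other than $x$ in $V_{>j}$. These sets increase with $r$, and $|A_r(e)|\le c_r$ because $A_r(e)\subseteq U_r(v)$.

\begin{claim}\label{cl:spider}
For every increasing sequence $\rho_1,\rho_2,\ldots$ of positive integers there is $t$ such that, as $n\to\infty$, only $o(W)$ steep edges $e$ satisfy $|A_{\rho_i}(e)|\ge i$ for all $i\le t$.
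\end{claim}

Take $t$ from Lemma~\ref{lem:konig}, put $\rho=\rho_t$, and assume $n\ge t+t^2\rho$. Call the edges in question \emph{bad}. Fix $j$. For a bad $j$-edge $e$ with lighter end $v$, choose distinct vertices $x_i\in A_{\rho_i}(e)$ for $i\le t$, together with paths witnessing these memberships. Let $B(e)\subseteq V_{>j}$ consist of the vertices of these paths other than $x_1,\ldots,x_t$. Then $v\in B(e)$ and $|B(e)|\le t\rho$. For $i<i'$, there is an $x_i$--$x_{i'}$ path of length at most $2\rho_{i'}$ with its internal vertices in $B(e)$.

In particular, if $x$ is a lightest entry of $(x_1,\ldots,x_t)$, then all the entries lie in $U_{2\rho}(x)$. So at most $c_{2\rho}^t|V_{\le j}|$ different tuples occur.

Choose a maximal family of bad $j$-edges whose sets $B(e)$ are pairwise disjoint, and let $B_j$ be the union of these sets. No tuple is shared by $\binom t2$ edges of the family. Otherwise, using a different set $B(e)$ for each pair $i<i'$, we would find a subdivision of $K_t$ as in Lemma~\ref{lem:konig} on at most $t+t^2\rho\le n$ vertices, contrary to (i). Hence
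\[
|B_j|\le t^3\rho\,c_{2\rho}^t\,|V_{\le j}|.
\]
By maximality, the lighter end of each bad $j$-edge is within distance $\rho$ of $B_j$ in $H[V_{>j}]$. Let $a_j$ be the maximum weight in $V_{>j}$, or $0$ if this set is empty. By Lemma~\ref{lem:clean}(b), these lighter ends have total weight at most $c_\rho a_j|B_j|$. As weights are degrees, this also bounds the number of bad $j$-edges. Finally, if $u\in V_i$ and $j\ge i$, then $a_j\le2^{-n(j-i+1)}w(u)$. Therefore
\[
\sum_ja_j|V_{\le j}|=\sum_i\sum_{u\in V_i}\sum_{j\ge i}a_j\le2^{1-n}W,
\]
and Claim~\ref{cl:spider} follows.

\begin{claim}\label{cl:stable}
There are an integer $r\ge1$ and an infinite set $I\subseteq\mathbb N$ with the following property. For each $L\ge r$ and all sufficiently large $n\in I$, at most $\delta W$ steep edges $e$ satisfy $A_L(e)\ne A_r(e)$.
\end{claim}

Let $\Omega$ be the space of non-decreasing integer sequences $(s_r)_{r\ge1}$ with $0\le s_r\le c_r$. It is compact and metrizable in the product topology. Let $\nu_n$ be the measure on $\Omega$ that places mass $1/W$ at $(|A_r(e)|)_{r\ge1}$ for each steep edge $e$. Its total mass is at most $1$, so $\nu_n$ converges weakly to a measure $\nu$ along some infinite set $I$. A set $E\subseteq\Omega$ defined by finitely many coordinates is both open and closed, so $\nu_n(E)\to\nu(E)$ along $I$.

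Suppose that the unbounded sequences have $\nu$-measure $\beta>0$. Choose $\rho_1<\rho_2<\cdots$ so that the unbounded sequences with $s_{\rho_i}<i$ have measure at most $2^{-i-1}\beta$. Then for every $t$, the set $\{s:s_{\rho_i}\ge i\text{ for all }i\le t\}$ has $\nu$-measure at least $\beta/2$. This contradicts Claim~\ref{cl:spider}. So $\nu$-almost every sequence is eventually constant, and we can choose $r$ such that
\[
\nu(\{s:s_L\ne s_r\text{ for some }L>r\})<\delta.
\]
Since $A_r(e)\subseteq A_L(e)$, this proves Claim~\ref{cl:stable}.

\medskip
\noindent\emph{Splitting the levels.} Fix $r$ and $I$ as in Claim~\ref{cl:stable}, and put $c=c_{r+1}$. Let $\Gamma$ be the graph on $V(H)$ in which distinct vertices are adjacent if they lie in a common level $V_j$ and are joined in $H$ by a path of length at most $r+1$ whose internal vertices lie in $V_{>j}$. If $xy\in E(\Gamma)$ and $w(x)\le w(y)$, then $y\in U_{r+1}(x)$.

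\begin{claim}\label{cl:split}
There is $k$ such that for all sufficiently large $n$, some $Z\subseteq V(H)$ with $w(Z)\le4\delta W$ leaves only components of at most $k$ vertices in $\Gamma-Z$.
\end{claim}

Choose $g\ge1$ with $\sum_{i\ge g}\mu(r+1,i)\le\delta$. Let $Z_1$ be the set of vertices $x$ having a neighbor $y$ in $\Gamma$ with $w(y)\ge2^gw(x)$. Weights in a level have ratio less than $2^{n^2}$, so \eqref{eq:mu} gives, for large $n$,
\[
w(Z_1)\le W\sum_{g\le i<n^2}\mu_n(r+1,i)\le2\delta W.
\]
Apply Lemma~\ref{lem:gaps} to $V(H)$ with this $g$ and with $m=\lceil1/\delta\rceil$, and let $Z_2$ be the deleted set. Then $w(Z_2)\le\delta W$. No edge of $\Gamma-Z_1-Z_2$ joins two different parts of the new partition. Hence the weights in any component of $\Gamma-Z_1-Z_2$ have ratio less than $\Lambda=2^{gm}$, a number that does not depend on $n$.

Let $D\subseteq V_j$ be the vertex set of such a component. The graph $\Gamma[D]$ has at most $c|D|$ edges. Choose a path of $H$ witnessing each of them, and let $J$ be the union of $D$ and these paths. Then $\ve(J)\le(1+cr)|D|$. Apply (ii) with $\delta/(\Lambda c(1+cr))$ in place of $\delta$. We obtain $k$, independent of $n$ and $D$, and for large $n$ a set $S\subseteq V(J)$ with $|S|\le\delta|D|/(\Lambda c)$ such that the components of $J-S$ have at most $k$ vertices.

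Let $Z_D$ consist of $S\cap D$ and the ends of all chosen paths that have an internal vertex in $S$. If $z$ is an internal vertex of a chosen path, then both ends of that path lie in $U_{r+1}(z)$. So $|Z_D|\le c|S|\le\delta|D|/\Lambda$, which gives $w(Z_D)\le\delta w(D)$. The path chosen for any edge of $\Gamma[D]-Z_D$ avoids $S$. The components of $\Gamma[D]-Z_D$ therefore have at most $k$ vertices. Taking $Z=Z_1\cup Z_2\cup\bigcup_DZ_D$ proves Claim~\ref{cl:split}.

\medskip
\noindent\emph{Bounding the tree-width.} Put $K=kc$ and $L=\max(r,2^{\lceil K/\delta\rceil})$. Let $n\in I$ be large, and let $F$ be the set of steep edges with $A_L(e)\ne A_r(e)$, so that $|F|\le\delta W$. Obtain $H'$ from $H$ by deleting $Z$ and $F$, and order its vertices by non-increasing weight. We show that $|S_L(v)|\le K$ in $H'$ for every vertex $v$.

Let $v\in V_j$, let $x\in S_L(v)$, and consider a path of $H'$ witnessing this. We have $x\in V_{\le j}$, and the other vertices of the path lie in $V_j\cup V_{>j}$. Let $v=v_0,v_1,\ldots,v_p$ be those of the other vertices that lie in $V_j$, in the order of the path, and put $v_{p+1}=x$. The subpath from $v_i$ to $v_{i+1}$ is either a single edge, or starts with a $j$-edge $e\notin F$ such that $v_{i+1}\in A_L(e)=A_r(e)$. In both cases $H$ has a $v_i$--$v_{i+1}$ path of length at most $r+1$ whose internal vertices lie in $V_{>j}$.

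Consequently $v_p$ lies in the component of $\Gamma-Z$ containing $v$, which leaves at most $k$ choices for $v_p$. Since $w(x)\ge w(v)\ge w(v_p)$, we also have $x\in U_{r+1}(v_p)$, which leaves at most $c$ choices for $x$. Thus $|S_L(v)|\le K$.

By Lemma~\ref{lem:scale}, $H'-T$ has tree-width at most $K$ for some $T$ with $w(T)\le\delta W$. Delete from $G_n$ the edges of $F$ and all edges meeting $X\cup Y\cup Z\cup T$. For large $n\in I$ this removes at most $(7\delta+1/n)W\le\eps\e(G_n)$ edges, and it leaves a graph of tree-width at most $K$.
\end{proof}

\section{Testers in the sparse model}\label{sec:test}

\subsubsection*{The model} The tester is given $\eps$ and the vertex set of the input. It may query any vertex, adaptively, and the oracle reports when the queried vertex is isolated. The tester must be correct for every labelling of the vertices.

\medskip

We pass from bounded tree-width to a finite family of forbidden subgraphs in the same way as Esperet and Norin \cite{EN22}.

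\begin{lem}\label{lem:test}
Let $\Go$ be a monotone class of bounded expansion, and let $\Po$ be a monotone property such that $\Po\cap\Go$ excludes the infinite clique. Suppose that every sequence in $\Go$ satisfying condition \textup{(i)} of Theorem~\ref{thm:local} also satisfies condition \textup{(ii)}. Then $\Po$ is testable on $\Go$. This applies in particular when $\Go$ is hyperfinite.
\end{lem}

\begin{proof}
Fix $\eps>0$. We first show that for some $N$, every $G\in\Go$ that is $\eps/2$-far from $\Po$ has a subgraph on at most $N$ vertices that is not in $\Po$. If not, there is a sequence $G_1,G_2,\ldots\in\Go$ of graphs that are $\eps/2$-far from $\Po$ and satisfy (i), and hence (ii). Apply Theorem~\ref{thm:local} to $\Po\cap\Go$, and then Lemma~\ref{lem:DS}. As $\e(G_n)\le C\ve(G_n)$, we obtain $d$ such that infinitely many $G_n$ have a spanning subgraph of tree-depth at most $d$ missing at most $\eps\ve(G_n)/2$ edges. For large $n$ this subgraph is in $\Po$, by (i) and Lemma~\ref{lem:NO}. This is a contradiction.

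Let $\Ho$ be the finite family of graphs on at most $N$ vertices that are not in $\Po$. Members of $\Po$ have no subgraph in $\Ho$. Suppose that $G\in\Go$ can be made $\Ho$-free by changing at most $\eps\ve(G)/2$ edges. Deletions suffice for this, so the resulting graph lies in $\Go$, and by the choice of $N$ it is not $\eps/2$-far from $\Po$. Hence $G$ is not $\eps$-far from $\Po$. The tester of Theorem~\ref{thm:finite} for $\Ho$, run with parameter $\eps/2$, is therefore a tester for $\Po$.
\end{proof}

When $\Po$ excludes a forest, condition (ii) holds even if $\Go$ is not hyperfinite.

\begin{lem}\label{lem:forest}
Let $\Po$ be a monotone property whose members exclude a fixed forest as a minor. Then $\Po$ is testable on every monotone class $\Go$ of bounded expansion.
\end{lem}

\begin{proof}
Let $T_h$ be the complete binary tree of depth $h$. Every forest is a minor of some $T_h$, so for some $h$ no member of $\Po$ has a $T_h$ minor. In particular $\Po$ excludes the infinite clique. By Lemma~\ref{lem:test} it suffices to deduce (ii) from (i). Fix $\delta>0$ and put $\Delta=\lceil4C/\delta\rceil$.

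Consider rooted trees of depth at most $r$ with at most $\Delta$ children per vertex. Let $f(i)$ be the largest order of such a tree that contains no subdivision of $T_i$ respecting the ancestor relation, so $f(0)=0$. In a tree containing no such subdivision of $T_{i+1}$, the vertices whose subtree contains one of $T_i$ form a path from the root, if there are any. Hence $f(i+1)\le(r+1)(1+\Delta f(i))$, and $f(h)\le(2\Delta(r+1))^h$. Fix $r$ with $(1+\delta/2)^r>(2\Delta(r+1))^h$, put $k=(\Delta+1)^r$, and let $n\ge k$.

In a subgraph of $G_n$ of maximum degree at most $\Delta$, a breadth-first search tree of depth at most $r$ has at most $k$ vertices. By (i) it lies in $\Po$, so it has at most $f(h)$ vertices. Thus around any vertex there is a ball $B$ of radius less than $r$ with at most $\delta|B|/2$ neighbors outside $B$.

Given any subgraph $J$ of $G_n$, first delete its vertices of degree more than $\Delta$; there are at most $\delta\ve(J)/2$ of them. Then repeatedly choose a ball $B$ as above, delete its outside neighbors, and set $B$ aside. This shows that $J$ is $(\delta,k)$-hyperfinite.
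\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Subgraphs of large girth}

Call a non-empty graph \emph{$(\eta,k)$-expanding} if at least $\eta|S|$ edges leave each set $S$ of at most $k$ vertices. We need subgraphs of large girth in such graphs when $\eta$ is small. For strong expanders, subgraphs of large girth were found by Kun \cite{Kun13} and by Benjamini, Fraczyk and Kun \cite{BFK21}. Our construction adds sparse random edges to a random spanning forest. It adapts to finite graphs an idea used by Benjamini, Lyons, Peres and Schramm \cite{BLPS01} on non-amenable graphs.

\begin{lem}\label{lem:girth}
For all $\Delta\ge1$ and $0<\eta\le1$ there is $\gamma>0$ with the following property. For every $g\ge2$ there is $k$ such that every $n$-vertex $(\eta,k)$-expanding graph $G$ of maximum degree at most $\Delta$ has a spanning subgraph of girth more than $g$ with at least $(1+\gamma)n$ edges.
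\end{lem}

\begin{proof}
Put
\[
\lambda=1-\frac{\eta^2}{4\Delta^2},\qquad b=\frac1{1-\lambda},\qquad s=\frac{\eta}{128\Delta^2b^4},\qquad p=\frac{\eta s}{32b},\qquad\gamma=\frac{\eta s}{16}.
\]
Given $g$, choose $m_0$ with $\lambda^{m_0}\le p^{2g}$, and choose $k\ge\max((\Delta+1)^{m_0},2p^{-2})$.

Let $M$ be the transition matrix of the walk on $G$ that moves to each neighbor with probability $1/(2\Delta)$ and otherwise stays in place. It is symmetric, with eigenvalues in $[0,1]$. Suppose that $f$ is supported on at most $k$ vertices. Applying expansion to the level sets of $f^2$, and then the Cauchy--Schwarz inequality, gives
\[
\eta\|f\|^2\le\sum_{xy\in E(G)}|f(x)^2-f(y)^2|\le\Bigl(2\Delta\|f\|^2\sum_{xy\in E(G)}(f(x)-f(y))^2\Bigr)^{1/2}.
\]
Hence $\langle f,Mf\rangle\le\lambda\|f\|^2$. Restricting $M$ to the ball of radius $m_0$ around $x$, we obtain $M^m(x,x)\le\lambda^m$ for $m\le m_0$. Since $M^m(x,x)$ is non-increasing in $m$, we have $M^m(x,x)\le\lambda^m+p^{2g}$ for all $m\ge0$.

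Let $Q=\sum_{m\ge0}(1-p)^mM^m$. This symmetric matrix has row sums $1/p$. Summing the last estimate term by term yields
\begin{equation}\label{eq:green}
Q(x,x)\le2b,\qquad(Q^2M)^\ell(x,x)\le b^{2\ell}+p^{2g-2\ell}\le2b^{2\ell}\quad(1\le\ell\le g).
\end{equation}

Now kill the walk with probability $p$ before each step. Then $Q(x,z)$ is the expected number of visits to $z$ from $x$. Build a random rooted spanning forest $F$ as follows. Take the vertices in some order. From each one, run an independent killed walk until it meets the forest built so far or dies, and add its loop-erasure. If the walk died, its last vertex becomes a root. By Wilson's theorem \cite{Wil96}, the distribution of $F$ does not depend on the order.

Starting the order with $x$ shows that $x$ is a root with probability $pQ(x,x)$. By \eqref{eq:green}, the expected number of trees is at most $2bpn$. Next, for any vertices $x_1,y_1,\ldots,x_\ell,y_\ell$,
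\begin{equation}\label{eq:wilson}
\Pr\bigl(F\text{ has distinct trees }F_1,\ldots,F_\ell\text{ with }x_i,y_i\in F_i\bigr)\le\prod_{i=1}^\ell Q^2(x_i,y_i).
\end{equation}
To see this, start the order with $x_1,y_1,\ldots,x_\ell,y_\ell$, and sample each of the $2\ell$ walks until its death. On the event in question, the walk from $x_i$ starts a new tree, and the walk from $y_i$ meets it. These two walks share a vertex with probability at most $\sum_zQ(x_i,z)Q(y_i,z)=Q^2(x_i,y_i)$, independently for different $i$.

By \eqref{eq:wilson} with $\ell=1$, the tree containing a given vertex has expected order at most $p^{-2}\le k/2$. In expectation, at least $n/2$ vertices thus lie in trees of order at most $k$. By expansion, the expected number of edges of $G$ joining different trees is at least $\eta n/4$. Select each of these edges independently with probability $s$. Let $G^*$ be the loopless multigraph formed by the selected edges after contracting each tree to a vertex.

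Let $A$ be the adjacency matrix of $G$, so that $A\le2\Delta M$ entrywise. Put $z=2\Delta b^2s\le\frac12$. By \eqref{eq:wilson} and \eqref{eq:green}, the expected number of cycles of $G^*$ of length at most $g$, including those of length $2$, is at most
\[
\sum_{\ell=2}^gs^\ell\operatorname{tr}\bigl((Q^2A)^\ell\bigr)\le2n\sum_{\ell\ge2}z^\ell\le4z^2n=\frac{\eta sn}8.
\]
Discard one edge from each such cycle, and add the remaining selected edges to $F$. A cycle of the resulting graph projects to a non-empty closed trail in what remains of $G^*$, so it has length more than $g$. The expected number of edges of this graph is at least
\[
n-2bpn+\frac{\eta sn}4-\frac{\eta sn}8=(1+\gamma)n.\qedhere
\]
\end{proof}

\subsection{Necessity of the two conditions}

\begin{thm}\label{thm:lower}
Let $\Po$ be a monotone hyperfinite property of bounded expansion that contains all forests. If $\Po$ is testable on a monotone class $\Go$, then $\Go$ has bounded expansion and is hyperfinite.
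\end{thm}

\begin{proof}
A tester must accept whenever the edges returned by the oracle form a forest. Indeed, this forest, taken on the whole vertex set, belongs to $\Po\cap\Go$, and on it the same answers have positive probability.

Suppose first that $\Go$ does not have bounded expansion. We use a birthday argument, as in \cite{LLNR26,MR26}. There is $r$ such that for every $D\ge2$, the class $\Go$ contains a $(\le r)$-subdivision $G$ of a graph $H$ of minimum degree at least $D$. Then $\ve(G)\le(r+1)\e(H)$. Put $\eps=1/(2r+2)$. After the deletion of at most $\eps\ve(G)$ edges, $G$ still contains a $(\le r)$-subdivision of a graph of average degree at least $D/2$. Since $\Po$ has bounded expansion, $G$ is $\eps$-far from $\Po$ for large $D$.

Label $G$ uniformly at random and run a tester that makes $q$ queries. Call the paths replacing the edges of $H$ \emph{threads}. After each query, reveal the whole thread containing the returned edge, with its labels. At most $2q$ vertices of $H$ and $q(r+2)$ vertices of $G$ are ever revealed. A cycle can appear only when a new thread is revealed both of whose ends were revealed earlier. We bound the probability of this for each type of query.
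\begin{itemize}
\item A query at a revealed subdivision vertex reveals no new thread.
\item For a query at a revealed vertex of $H$, the probability is at most $2q/D$.
\item A query at a new label selects a uniformly random unrevealed vertex. This vertex must be internal to one of at most $2q^2$ threads, so the probability is at most $2q^2r/(D-q(r+2))$.
\end{itemize}
As $D\to\infty$, the tester sees a forest, and so accepts, with probability tending to $1$. This is a contradiction.

Suppose now that $\Go$ has bounded expansion but is not hyperfinite. There is $0<\delta<1$ such that for each $k$, some $G\in\Go$ is not $(\delta,k)$-hyperfinite. Put $\Delta=\lceil4C/\delta\rceil$ and $\eta=\delta/2$. Delete the at most $\delta\ve(G)/2$ vertices of degree more than $\Delta$. As long as the current graph has a set $S$ of at most $k$ vertices with fewer than $\eta|S|$ leaving edges, delete the outside neighbors of $S$ and set $S$ aside. This cannot exhaust the graph, as $G$ is not $(\delta,k)$-hyperfinite. So for every $k$, the class $\Go$ contains an $(\eta,k)$-expanding graph of maximum degree at most $\Delta$.

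By Lemma~\ref{lem:girth}, there is $\gamma>0$ such that $\Go$ contains graphs $J$ of maximum degree at most $\Delta$ and arbitrarily large girth with $\e(J)\ge(1+\gamma)\ve(J)$. Choose $k'$ so that all members of $\Po$ are $(\gamma/(4\Delta),k')$-hyperfinite, and let $J$ have girth more than $k'$. If deleting at most $\gamma\ve(J)/2$ edges turned $J$ into a member of $\Po$, then deleting at most $\gamma\ve(J)/4$ further edges would leave components of order at most $k'$, hence a forest. This is impossible, so $J$ is $\gamma/2$-far from $\Po$. But a tester making $q$ queries sees only a forest when the girth of $J$ exceeds $q$, and then it accepts. This is again a contradiction.
\end{proof}

\noindent{\it Proof of Theorems~\ref{thm:main} and~\ref{thm:forest}.}
Every proper minor-closed property is hyperfinite, has bounded expansion, and excludes the infinite clique. In Theorem~\ref{thm:main}, (1) therefore implies (2). Next, (2) implies (3) by Theorem~\ref{thm:lower}, and (3) implies (1) by Lemma~\ref{lem:test}. The same argument applies with any proper minor-closed property containing all forests in place of planarity. This also proves Theorem~\ref{thm:forest} for such properties. A minor-closed property that misses a forest excludes it as a minor, and is covered by Lemma~\ref{lem:forest}.\hfill$\Box$

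\section{Conclusion}\label{sec:cl}

We have identified the monotone classes on which every monotone property excluding the infinite clique is testable. We have not identified the classes on which \emph{all} monotone properties are testable, and our testers do not cover properties such as $3$-colorability on classes that contain the infinite clique.

For that problem our results give the following. Being hyperfinite with bounded expansion is necessary, by Theorem~\ref{thm:lower}. Being fragile with bounded expansion is sufficient, by the proof of Lemma~\ref{lem:test}. For monotone classes that exclude the infinite clique the two conditions coincide, by Theorem~\ref{thm:local} applied with $\Po=\Go$. We do not know whether a monotone class on which all monotone properties are testable must always be fragile.

The proof of Theorem~\ref{thm:local} uses compactness and gives no explicit query bound. It would be interesting to know whether planarity can be tested with $\operatorname{poly}(1/\eps)$ random neighbor queries on every monotone class with strongly sublinear separators.

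\end{document}
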